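# Uniqueness of Yang-Yang kinetic-energy thermometry for a one-dimensional Bose gas in an arbitrary trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove from the Yang-Yang equations that the kinetic energy of a repulsive one-dimensional Bose gas increases strictly with temperature at fixed density, for every temperature and interaction strength $\gamma$. More precisely, the Grüneisen parameter exceeds $\max\{1,2\gamma/(\gamma+2)\}$. Within the local density approximation, the density profile and the root-mean-square momentum therefore determine the temperature uniquely in any trap, and the potential need not be known. The atom number cannot in general replace the profile: we construct a trap in which the kinetic energy falls on heating. For harmonic traps we prove that it rises at fixed atom number whenever $\gamma\ge4$ at the center.

---

Comparisons between ultracold gases and many-body theory depend on a reliable temperature scale. The one-dimensional (1D) Bose gas is well suited to such comparisons, because its eigenstates [1] and its thermodynamics [2,3] are known exactly. Combined with the local density approximation (LDA) [4], the Yang-Yang (YY) solution describes measured density profiles at both weak and strong coupling [5,6].

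Davis *et al.* [7] showed that the YY solution also gives the root-mean-square (rms) width of the momentum distribution, and used it as a thermometer. Their method rests on a one-to-one relation between temperature and kinetic energy at fixed atom number, which they stated without proof. Thermodynamic stability does not supply this relation, since it constrains only the total energy. Later work has provided expansions in the asymptotic regimes [8], as well as numerical results and a strong-coupling series for the Grüneisen parameter [9]. To our knowledge, the sign of the thermometer's response has not been established across the crossovers, even for a uniform gas.

Here we determine this sign. First, we prove that the kinetic energy of the uniform gas is strictly increasing in temperature in all regimes, and we bound its slope from below. Second, we use this result to construct a thermometer with a unique reading in every trap. Finally, we examine the protocol of Ref. [7], in which only the atom number is held fixed. It can be ambiguous in a general trap, but we prove that it is monotonic for a strongly interacting, harmonically trapped gas. Throughout, the gas is strictly 1D and traps are treated in the LDA.

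We set $\hbar=2m=k_B=1$ and write the coupling as $g=2c>0$, so that $\gamma=c/\rho$ at density $\rho$. The YY equation and the pressure are

$$
\varepsilon=k^2-\mu-T\,K*\ln(1+e^{-\varepsilon/T}),\qquad
P=\frac{T}{2\pi}\int dk\,\ln(1+e^{-\varepsilon/T}),
\tag{1}
$$

where $K(k)=c/[\pi(c^2+k^2)]$ and $*$ denotes convolution. For $T>0$ there is a unique solution with $\varepsilon-k^2$ bounded. It is even in $k$ and smooth in $T$ and $\mu$, and it gives every positive density [2,3,10]. The filling $\vartheta=(1+e^{\varepsilon/T})^{-1}$ thus has Gaussian tails and $\sup\vartheta<1$.

Let $e$ be the energy density. The Hellmann-Feynman theorem gives the interaction energy density $-c\,\partial_cP$, which equals $2e-P$ by dimensional analysis (see, e.g., Ref. [11]). The kinetic energy density is therefore

$$
e_{\rm kin}=P-e. \tag{2}
$$

With the heat capacity per length $C_V=(\partial_Te)_\rho$ and the Grüneisen parameter $\Gamma=(\partial P/\partial e)_\rho$, our central result is that, for all $c,T,\rho>0$,

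$$
\boxed{\;\Gamma>\max\Big\{1,\frac{2\gamma}{\gamma+2}\Big\},\qquad
\Big(\frac{\partial e_{\rm kin}}{\partial T}\Big)_\rho=(\Gamma-1)\,C_V>0.\;}
\tag{3}
$$

The bound is accurate at strong coupling. Expressed in terms of $\gamma$, the low-temperature series of Ref. [9] is $\Gamma=2-4/\gamma+8/\gamma^2+\cdots$, and $2\gamma/(\gamma+2)$ reproduces all three terms.

To prove Eq. (3), we define the dressing of a polynomially bounded function $F$ by $F^{\rm dr}=F+K*(\vartheta F^{\rm dr})$. Iteration of this equation converges because $\int K=1$ and $\sup\vartheta<1$, and it shows that dressing preserves positivity. It also gives the symmetry $\int\vartheta FG^{\rm dr}=\int\vartheta GF^{\rm dr}$.

On odd functions, convolution with $K$ acts through the kernel

$$
K_{\rm o}(x,y)=K(x-y)-K(x+y)>0,\qquad x,y>0 .
$$

The same iteration then gives a comparison rule on the half-line. If $D$ is polynomially bounded and $\eta\ge0$ is a translate of $\vartheta$, then

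$$
D=D_0+K_{\rm o}(\eta D),\quad D_0\ge0\quad\Longrightarrow\quad D\ge D_0. \tag{4}
$$

In particular, $k^{\rm dr}\ge k$ for $k>0$. Since $\varepsilon'=2k^{\rm dr}$, the filling is strictly decreasing in $|k|$.

We introduce

$$
h=1^{\rm dr},\qquad s=k^{\rm dr}/h,\qquad u=(k^2)^{\rm dr}/h,\qquad \rho_p=\vartheta h/2\pi .
$$

Here $h$ and $u$ are even, $s$ is odd, and $2s$ is the effective velocity. Using the symmetry above and integrating Eq. (1) by parts,

$$
\rho=\int\rho_p,\qquad e=\int k^2\rho_p=\int u\rho_p,\qquad P=2\int ks\,\rho_p .
$$

Because $h=1+2\pi K*\rho_p$ and $K\le1/\pi c$, we have

$$
1\le h\le H\equiv1+2/\gamma. \tag{5}
$$

Varying Eq. (1) gives $\delta\vartheta=\vartheta(1-\vartheta)hX/T^2$, where $X=(u-\mu)\delta T+T\delta\mu$. For fixed $F$ and $G$, the variation of $\int\vartheta FG^{\rm dr}$ is $\int\delta\vartheta\,F^{\rm dr}G^{\rm dr}$. This leads to the known response formulas [12]

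$$
\delta\rho=\int X\,d\nu,\qquad \delta e=\int uX\,d\nu,\qquad \delta P=\int2s^2X\,d\nu,
\tag{6}
$$

with the positive measure $d\nu=\rho_p(1-\vartheta)h^2dk/T^2$. At fixed density $X=(u-\bar u)\delta T$, where $\bar u$ is the $\nu$-average of $u$. The problem is thus to compare the growth of $u$ with that of $s^2$. We do so in three steps, using the slope

$$
\kappa=u'/(2s').
$$

(*i*) *Both $s$ and $\kappa$ are strictly increasing, and $s'\ge1/h$.* For this step only, replace $\vartheta$ by $\tau\vartheta$ with $0\le\tau\le1$, and put $W=s'u''-u's''$. At $\tau=0$ we have $s'=1$ and $W=2$. For polynomial $F$, the $j$th derivative of $F^{\rm dr}-F$ is $O(|k|^{-2-j})$. Hence $s'\to1$ and $W\to2$ at large $|k|$, uniformly in $\tau$, and the infima of $s'$ and $W$ are continuous in $\tau$.

We will show that, whenever both infima are nonnegative,

$$
s'\ge1/h,\qquad W\ge3/(2h^2). \tag{7}
$$

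Since $h$ is bounded uniformly in $\tau$, neither infimum can then reach zero, and Eq. (7) holds at $\tau=1$.

Fix a point $k_1$. The function $h[s-s(k_1)]$ is the dressing of $k-s(k_1)$. Differentiating its dressing equation at $k_1$ gives

$$
h(k_1)s'(k_1)=1+\int dq\,K'(k_1-q)\,\vartheta(q)h(q)\,[s(q)-s(k_1)]\ge1,
$$

because the integrand is nonnegative. This is the first inequality; the monotonicity of the effective velocity was obtained in Ref. [13].

Now $\kappa'=W/(2s'^2)\ge0$. Set $\kappa_1=\kappa(k_1)$ and choose $\lambda$ so that

$$
a=h\,(u-2\kappa_1s-\lambda)=F^{\rm dr},\qquad F=k^2-2\kappa_1k-\lambda, \tag{8}
$$

vanishes at $k_1$. The derivative of $a/h$ is $2s'(\kappa-\kappa_1)$. Thus $a\ge0$ everywhere, $a'(k_1)=0$, and $a''=hW/s'$ at $k_1$. It remains to show that $a''(k_1)\ge3/2$.

Choose units with $c=1$, use the coordinate $x=k-k_1$, and put $G=\vartheta a$, so that $0\le G\le a$. Let $\psi(x)=3/4$ for $|x|<1$ and $\psi=0$ otherwise. Then $\int\psi=3/2$ and $\int x^2\psi=1/2$. We integrate $a=F+K*G$ against $\psi$ and use $F(k_1)=-\int KG$, which gives

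$$
\int\psi G\le\int\psi a=\frac12+\int RG .
$$

Here, by Taylor's formula,

$$
R(x)=(K*\psi)(x)-\tfrac32K(x)=\frac38\int_{-1}^1dy\,(1-|y|)^2K''(x-y).
$$

Consequently

$$
a''(k_1)=2+\int K''G\ \ge\ \frac32+\int(K''+\psi-R)\,G. \tag{9}
$$

The bracket is positive everywhere. Indeed, $K''=(6x^2-2)/[\pi(1+x^2)^3]$ lies between $-2/\pi$ and its maximum $1/2\pi$, attained at $|x|=1$. For $|x|<1$ the bracket is therefore at least $3/4-2/\pi-1/8\pi>0$. For $x\ge1$,

$$
0\le-\frac{K'''}{K''}=\frac{12x(x^2-1)}{(1+x^2)(3x^2-1)}\le2 .
$$

Together with $K''\le K''(1)$, this gives $K''(x-y)\le e^{2|y|}K''(x)$. Hence $R\le\frac3{16}[\exp(2)-5]K''<K''$. The case $x\le-1$ follows by symmetry, and Eq. (7) is proved.

(*ii*) *For $k>0$, $0<\kappa(k)<k$.* The lower bound holds because $\kappa$ is odd and strictly increasing. For the upper bound we use a reflection, in the spirit of the method of moving planes [14].

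Fix $k_1>0$. By step (*i*), the function $a$ of Eq. (8) is strictly positive away from $k_1$. For $x>0$, write $a_\pm=a(k_1\pm x)$, $\vartheta_\pm=\vartheta(k_1\pm x)$ and $D=a_--a_+$. Subtracting the dressing equations at the two points gives

$$
D=4(\kappa_1-k_1)x+K_{\rm o}\big[(\vartheta_--\vartheta_+)a_-\big]+K_{\rm o}(\vartheta_+D). \tag{10}
$$

Here $\vartheta_->\vartheta_+$, since $|k_1-x|<k_1+x$. If $\kappa_1\ge k_1$, Eq. (4) implies $D\ge0$. Differentiating Eq. (10) at $x=0$ then yields

$$
D'(0)=4(\kappa_1-k_1)+2\int_0^\infty|K'|\,\big[(\vartheta_--\vartheta_+)a_-+\vartheta_+D\big]>0 .
$$

This contradicts $D'(0)=-2a'(k_1)=0$.

(*iii*) *For $k>0$, $s(k)\ge\sigma k$, where $\sigma=\max\{1/2,1/H\}$.* The bound $s\ge k/H$ follows from Eqs. (5) and (7). For the other, put $J(k)=kK(k)$. Multiplying the dressing equation by $k$ shows that

$$
kF^{\rm dr}=\big[kF+J*(\vartheta F^{\rm dr})\big]^{\rm dr}. \tag{11}
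$$

Taking $F=1$ gives $h(2s-k)=B^{\rm dr}$, with the odd function $B=k-J*(\vartheta h)$.

The Fourier transforms of $K$ and $J'$ are $e^{-c|t|}$ and $c|t|e^{-c|t|}$. Thus $J'=w-w*K$, where $w$ has transform $c|t|/(e^{c|t|}-1)$. This function equals one at the origin, is convex for $t>0$, and decreases to zero. By Pólya's criterion [15], $w$ is a probability density. Since $\vartheta h-K*(\vartheta h)=1-(1-\vartheta)h$, we obtain

$$
B'=w*[(1-\vartheta)h]>0 .
$$

Hence $B>0$ for $k>0$, and Eq. (4) gives $s>k/2$.

The three steps show that, for $k>0$,

$$
u'=2\kappa s'>0,\qquad (2s^2-2\sigma u)'=4s'(s-\sigma\kappa)>0 .
$$

Two even functions that increase strictly with $|k|$ have positive covariance (Chebyshev's inequality). By Eq. (6),

$$
(\Gamma-2\sigma)\,C_V=\int(2s^2-2\sigma u)(u-\bar u)\,d\nu>0,\qquad
C_V=\int(u-\bar u)^2d\nu>0,
$$

which proves Eq. (3).

We now turn to trapped gases. Suppose that a bounded density profile $\rho(z)$, containing $N$ atoms, has been measured together with the rms momentum $\langle k_z^2\rangle^{1/2}$. In the LDA the temperature satisfies

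$$
N\langle k_z^2\rangle=\int dz\;e_{\rm kin}\big(\rho(z),T\big). \tag{12}
$$

With the measured profile held fixed, the right-hand side has temperature derivative $\int dz\,(\Gamma-1)C_V>0$. *Equation (12) therefore determines $T$ uniquely, in every trap and at every repulsive coupling.* Neither the potential nor the chemical potential enters. The response is also quantitatively controlled: wherever $\gamma\ge6$, for example, more than half of the local heat capacity contributes to the slope.

The protocol of Ref. [7] instead fixes $N$ and a known potential, and lets the profile vary with $T$. This can make the reading ambiguous at any $c$. Consider a flat well of length $\ell$, joined to a flat reservoir of length $\ell e^{V_0/T_*}$ at a potential higher by $V_0$. Let $N=\ell\rho_0$ with $\rho_0=c/4$.

At density $\rho_0$ we have $H=3/2$. Step (*iii*) gives $P\ge4e/3$, so $e_{\rm kin}\ge e/3$. The constraint $\rho_p\le3/4\pi$ gives $e\ge4\pi^2\rho_0^3/27$. Thus, at all temperatures,

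$$
e_{\rm kin}(\rho_0,T)/\rho_0\ge4\pi^2\rho_0^2/81 .
$$

Choose $T_0<T_*<T_1<8\pi^2\rho_0^2/81$ and $T_2>2e_{\rm kin}(\rho_0,T_0)/\rho_0$, and let $V_0\to\infty$. In the dilute limit $\rho\simeq(T/4\pi)^{1/2}e^{\mu/T}$ and $e_{\rm kin}/\rho\to T/2$.

At $T_0$ the reservoir population is $O(e^{V_0/T_*-V_0/T_0})$ and vanishes, so the kinetic energy per atom tends to $e_{\rm kin}(\rho_0,T_0)/\rho_0$. For $T>T_*$, the reservoir cannot hold more than $N$ atoms, which forces $e^{\mu/T}=O(e^{V_0/T-V_0/T_*})\to0$. Both regions are then dilute, and the kinetic energy per atom tends to $T/2$. For large finite $V_0$, the total kinetic energy consequently obeys

$$
E_{\rm kin}(T_1)<E_{\rm kin}(T_0)<E_{\rm kin}(T_2),\qquad T_0<T_1<T_2 .
$$

Two different temperatures therefore give the same $N$ and the same rms momentum. Equation (12) distinguishes them.

A strongly interacting gas in a harmonic trap is free of this problem. We show that, at any temperature,

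$$
\boxed{\;(dE_{\rm kin}/dT)_N>0\quad\text{if }\gamma\ge4\text{ at the trap center}.\;} \tag{13}
$$

The density is largest at the center, so $H\le3/2$ throughout the cloud. We first bound the local quantities

$$
r=\frac eP,\qquad
\alpha=\Big(\frac{\partial\ln P}{\partial\ln T}\Big)_\rho,\qquad
\beta=\Big(\frac{\partial\ln P}{\partial\ln\rho}\Big)_T,\qquad
\Theta=\alpha+\frac\beta\Gamma .
$$

Positivity of the interaction energy and step (*iii*) give $1/2\le r\le3/4$, while Eq. (3) gives $\Gamma>4/3$ and $\alpha>0$. We claim in addition that

$$
\frac43-\frac34\beta\le\alpha\le\frac74,\qquad \beta\ge\frac49,\qquad \Theta\le2-\frac7{32}. \tag{14}
$$

For the bounds on $\alpha$, combine Eq. (6) with the identity $\rho(\partial_\rho e)_T=e+P-\alpha P$. This gives

$$
\alpha=1+r-\rho\bar u/P,\qquad \beta=2\rho\,\overline{s^2}/P .
$$

Since $u\ge0$, we have $\alpha\le7/4$. Steps (*ii*) and (*iii*) give $u'\le3ss'$ for $k>0$, so $u\le u(0)+\frac32s^2$. As $K$ decreases and $u$ increases with $|k|$, Chebyshev's inequality gives

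$$
h(0)u(0)=2\pi\int K\rho_pu\le[h(0)-1]\,e/\rho .
$$

Thus $u(0)\le e/3\rho$, and $\alpha\ge1+2r/3-3\beta/4\ge4/3-3\beta/4$.

For the bound on $\beta$, note that $h^2s^2\ge ks$, and that both $ks$ and $1-\vartheta$ increase with $|k|$. Equation (6) and Chebyshev's inequality yield

$$
\rho=\partial_\mu P\ge\frac2T\int\rho_p(1-\vartheta)\,ks
\ge\frac P{\rho T}\int\rho_p(1-\vartheta)\ge\frac{4P}{9\rho}\,\partial_\mu\rho .
$$

This is the required inequality, since $\beta=\rho^2/(P\,\partial_\mu\rho)$.

For the bound on $\Theta$, consider any variation with $\delta\ln T=1$, and write $p=\delta\ln P$ and $v=-\delta\ln\rho$. Then $p=\alpha-\beta v$. Using $TC_V=\alpha P/\Gamma$ and the identity for $\partial_\rho e$, we find

$$
\frac{\delta e_{\rm kin}+ve_{\rm kin}}{P}=p-\frac\alpha\Gamma+(2-\alpha)v
=\Big(1-\frac1\Gamma\Big)p+(2-\Theta)v. \tag{15}
$$

Next, Eq. (11) with $F=k$ shows that $h(u-ks)$ is the dressing of

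$$
\int_0^\infty dq\,[J(k+q)-J(k-q)]\,\vartheta(q)k^{\rm dr}(q)\ \ge\ -\frac{P}{8c}\equiv-b .
$$

Here we used $J'\ge-1/8\pi c$ and $\int_0^\infty q\,\vartheta k^{\rm dr}dq=\pi P/2$. Hence $u+b\ge ks>\kappa s$ for $k>0$, which means that $(u+b)/s^2$ decreases with $|k|$.

Now take $p=0$, so that $v=\alpha/\beta>0$. In Eq. (6), $X$ increases with $|k|$ and satisfies $\int s^2X\,d\nu=0$, so it changes sign once, from negative to positive. It follows that $\int(u+b)X\,d\nu\le0$, that is, $\delta e\le b\rho v$. Substitution into Eq. (15) gives

$$
2-\Theta\ge1-r-\frac1{8\gamma}\ge\frac7{32},
$$

and completes the proof of Eq. (14).

To sum the local contributions, we rescale $z$ so that the potential is $z^2$. Primes now denote $z$ derivatives, and hydrostatic balance reads $P'=-2z\rho$. A dot denotes $T\,d/dT$ at fixed $N$. We follow the atoms through the displacement

$$
\zeta(z)=-\frac1{\rho(z)}\int_0^z\dot\rho\,dz',
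$$

and evaluate the variations in Eq. (15) with $\delta=T\,d/dT+\zeta\partial_z$. Then $v=\zeta'$, and $Q=\delta P=pP$ satisfies $Q'=-2\rho\zeta$. In the dilute tails, $\rho$, $P$ and $Q$ have Gaussian decay while $\zeta$ is polynomially bounded, so all boundary terms below vanish. Integration by parts gives

$$
\dot E_{\rm kin}=\int(\delta e_{\rm kin}+ve_{\rm kin})\,dz,\qquad
\int Pp\,dz=\int2z\rho\zeta\,dz=\int Pv\,dz. \tag{16}
$$

We also have

$$
(Q'/\rho)'=2(p-\alpha)/\beta,\qquad (P'/\rho)'=-2 .
$$

These equations imply $0\le p\le4/3$. At a negative minimum of $Q$, the first would have a nonnegative left side and a negative right side. At a positive maximum of $Q-4P/3$, we would have

$$
0\ge\Big[\frac{(Q-4P/3)'}{\rho}\Big]'>\frac2\beta\Big[\frac43(1+\beta)-\alpha\Big],
$$

whereas the last bracket is positive by Eq. (14).

By Eqs. (15) and (16), we may write $\dot E_{\rm kin}=\int P\,\mathcal G\,dz$, where

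$$
\mathcal G=\Big(1-\frac1\Gamma+\frac7{32}\Big)p+\Big(2-\Theta-\frac7{32}\Big)v .
$$

Where $v\ge0$, we have $\mathcal G\ge\frac{15}{32}p\ge0$. Where $v<0$, we have $p=\alpha+\beta|v|$. The bounds $p\le4/3$ and Eq. (14) then give $|v|\le3/4$ and

$$
\mathcal G\ge\frac{15}{32}\alpha+|v|\Big(\alpha+\frac{39}{32}\beta-\frac{57}{32}\Big)
\ge\frac{15}{32}\alpha+|v|\Big(\frac{15}{32}\beta-\frac{43}{96}\Big).
$$

This is positive if $\beta\ge43/45$. Otherwise $\alpha>37/60$ and the last bracket is at least $-23/96$, so $\mathcal G>(37-23)/128>0$. Finally, $\mathcal G$ cannot vanish everywhere: this would force $p\equiv0$, hence $\zeta\equiv v\equiv0$, and then $\alpha=0$. Equation (13) follows.

The advantage of Eq. (12) is that it needs no model of the longitudinal potential. Its inputs, a density profile and a momentum distribution, are of the kind already recorded in Ref. [5]. Like any kinetic-energy method, it requires the momentum tails to be resolved, which can be demanding [16].

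Some questions remain open. We have not proved Eq. (13) for central couplings $\gamma<4$, although Eq. (12) applies there without restriction. The transversely excited modes included in Ref. [7] are not covered. We also do not claim that the constant 1 in Eq. (3) is optimal, since Bogoliubov theory gives $\Gamma\to3/2$ at weak coupling and low temperature.

In summary, we have proved that heating a repulsive 1D Bose gas at fixed density always raises its kinetic energy, with a bound on the response that becomes exact at strong coupling. This yields a kinetic-energy thermometer with a unique reading for every trap, temperature and interaction strength. Thermometry at fixed atom number does not extend to arbitrary traps, but it is monotonic in a harmonic trap whenever the central coupling is at least four.

---

[1] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[2] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).

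[3] T. C. Dorlas, J. T. Lewis, and J. V. Pulé, Commun. Math. Phys. **124**, 365 (1989).

[4] K. V. Kheruntsyan, D. M. Gangardt, P. D. Drummond, and G. V. Shlyapnikov, Phys. Rev. A **71**, 053615 (2005).

[5] A. H. van Amerongen *et al.*, Phys. Rev. Lett. **100**, 090402 (2008).

[6] A. Vogler *et al.*, Phys. Rev. A **88**, 031603(R) (2013).

[7] M. J. Davis, P. B. Blakie, A. H. van Amerongen, N. J. van Druten, and K. V. Kheruntsyan, Phys. Rev. A **85**, 031604(R) (2012).

[8] M. L. Kerr, G. De Rosi, and K. V. Kheruntsyan, arXiv:2404.06092.

[9] L. Peng, Y. Yu, and X.-W. Guan, arXiv:1909.08841, Fig. 1 and Eq. (19).

[10] K. K. Kozlowski, arXiv:1112.6199.

[11] O. I. Pâţu and A. Klümper, Phys. Rev. A **96**, 063612 (2017).

[12] B. Doyon and H. Spohn, SciPost Phys. **3**, 039 (2017).

[13] B. Doyon, T. Yoshimura, and J.-S. Caux, Phys. Rev. Lett. **120**, 045301 (2018), Supplemental Material.

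[14] B. Gidas, W.-M. Ni, and L. Nirenberg, Commun. Math. Phys. **68**, 209 (1979); for integral equations, W. Chen, C. Li, and B. Ou, Commun. Pure Appl. Math. **59**, 330 (2006).

[15] A continuous even function that equals one at the origin, is convex on the positive half-line, and tends to zero at infinity is the Fourier transform of a probability density. See W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, Chap. XV.

[16] T. Jacqmin, B. Fang, T. Berrada, T. Roscilde, and I. Bouchoule, Phys. Rev. A **86**, 043626 (2012).
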